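\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sk}{\mathcal{S}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

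\title[K\"ahler--Einstein compactifications of mutation algebras]{K\"ahler--Einstein compactifications\\ of mutation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum $U$ of a mutation algebra with klt singularities can be compactified to a klt Fano variety by adding poles of its volume form. We ask whether one of these compactifications is K\"ahler--Einstein. For surfaces, we settle the question in terms of the discriminant $d$ of the boundary: the answer is yes if $d\leq 8$ and no if $d\geq 10$, and only quotients of $\pp^2$ occur if $d=9$. In every dimension, the answer is yes for cluster algebras with a Donaldson--Thomas transformation of finite order, and no for cluster algebras with large exchange matrices. Finally, we prove that $U\times\Gm^r$ has a K\"ahler--Einstein Fano compactification for large $r$, and we bound $r$ by the growth rate of the Donaldson--Thomas transformation.
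\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mutation algebras and mutation semigroup algebras were introduced by Enwright, Francone, Moraga, and Spink~\cite{EFMS25}, following Corti~\cite{Cor23}. They extend the cluster algebras of Fomin and Zelevinsky. By~\cite[Corollary 1.2]{EFMS25}, the spectrum of a mutation algebra has a klt Fano compactification as soon as it is klt. The compactification is far from unique, and the authors of~\cite{EFMS25} propose to look for an optimal one.

The Fano varieties that carry a canonical metric and have a good moduli theory are the K\"ahler--Einstein ones, or equivalently the K-polystable ones. So we ask which mutation algebras have a K\"ahler--Einstein compactification. For the algebraic torus, the K\"ahler--Einstein toric compactifications are described by the barycenter criterion~\cite{WZ04,BB13}. We are not aware of an earlier treatment of the question for general mutation algebras. In Subsection~\ref{subsec:surf}, we answer it in dimension two. In Subsection~\ref{subsec:clus}, we consider cluster algebras of any dimension. In Subsection~\ref{subsec:stab}, we show that the obstructions disappear after adding torus factors.

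\subsection{Surfaces}\label{subsec:surf}
We work with \emph{mutation varieties} (see Definition~\ref{def:mv}). This class contains the klt spectra of mutation algebras, the spectra of locally acyclic cluster algebras, and the affine interiors of Looijenga pairs. An \emph{anticanonical compactification} of a mutation variety $U$ is a klt Fano variety obtained from $U$ by adding only poles of the volume form. When $U$ is a surface, its \emph{discriminant} $d(U)$ is the absolute value of the determinant of the intersection matrix of any simple normal crossing boundary of $U$. Our first theorem says that this integer decides the question.

\begin{theorem}\label{thm:surf}
Let $U$ be a mutation variety of dimension two.
\begin{enumerate}
\item If $d(U)\leq 8$, then $U$ has a K\"ahler--Einstein anticanonical compactification.
\item If $d(U)=9$, then every K\"ahler--Einstein anticanonical compactification of $U$ is a quotient of $\pp^2$ by a finite group.
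\item If $d(U)\geq 10$, then every anticanonical compactification of $U$ is K-unstable.
\end{enumerate}
\end{theorem}

The anticanonical compactifications of $U$ have arbitrarily small volume, so they do not form a bounded family. Part (3) destabilizes all of them. The theorem applies to the rank two cluster varieties
\[
\mathcal{A}(a,b)=\{x_1x_3=1+x_2^a,\ x_2x_4=1+x_1^b\}\subset\mathbb{A}^4\qquad(a,b\geq 1),
\]
for which explicit Fano compactifications are given in~\cite[\S 3.1]{EFMS25}.

\begin{corollary}\label{cor:rank2}
The surface $\mathcal{A}(a,b)$ has a K\"ahler--Einstein anticanonical compactification if and only if $ab\leq 8$.
\end{corollary}

The closest earlier results concern a fixed compactification. Liu, Xu, and Zhuang computed the stability invariants of the log canonical places of a nodal plane cubic~\cite[\S 6]{LXZ22}. Peng studied special valuations for nodal anticanonical curves on del Pezzo surfaces, and Liu proved that specialness does not depend on the compactification (see~\cite[\S 1]{Liu26} for both). The number $9$ is the one in Liu's volume bound for K\"ahler--Einstein log del Pezzo surfaces~\cite{Liu18}, whose equality case we use for (2). Our proof takes place on the affine surface of Gross, Hacking, and Keel~\cite{GHK15}, and its division into cases follows Mandel~\cite{Man19}.

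\subsection{Cluster algebras}\label{subsec:clus}
Write $\delta(U)$ for the supremum of the stability thresholds $\delta(X)$ of the anticanonical compactifications $X$ of $U$. In higher dimensions, our existence result comes from the Donaldson--Thomas transformation $\tau$ and its growth rate $\lambda(\tau)\geq 1$ (see Definition~\ref{def:dt}).

\begin{theorem}\label{thm:dt}
Let $U$ be a mutation variety of dimension $n$ with a Donaldson--Thomas transformation $\tau$, and let $\lambda=\lambda(\tau)$.
\begin{enumerate}
\item We have $\delta(U)\geq (1+\lambda-\lambda^{1-n})^{-1}$.
\item If $U$ is a cluster variety and $\tau$ has finite order, then $U$ has a K\"ahler--Einstein anticanonical compactification.
\end{enumerate}
\end{theorem}

In the opposite direction, large exchange matrices are an obstruction in every dimension.

\begin{theorem}\label{thm:wild}
Let $U$ be a cluster variety of dimension $n$ with at least two mutable vertices. Assume that $|b_{ij}b_{ji}|>4n^2$ for all mutable vertices $i\neq j$ of every seed. Then every anticanonical compactification of $U$ is K-unstable.
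\end{theorem}

Both situations occur among the locally acyclic cluster algebras compactified in~\cite[Corollary 1.4]{EFMS25}.

\begin{corollary}\label{cor:acyclic}
Let $U$ be the spectrum of a cluster algebra of rank $n\geq 2$ without frozen variables.
\begin{enumerate}
\item If the algebra is of irreducible finite type, then $U$ has a K\"ahler--Einstein anticanonical compactification.
\item If it is defined by an acyclic quiver with more than $2n$ arrows between any two vertices, then $U$ has no K-semistable anticanonical compactification.
\end{enumerate}
\end{corollary}

\subsection{Stabilization}\label{subsec:stab}
Our last theorem holds with no restriction on the mutation data. Here a compactification is any open embedding into a projective variety, as in~\cite{EFMS25}.

\begin{theorem}\label{thm:stab}
The following statements hold.
\begin{enumerate}
\item Let $U$ be the spectrum of a mutation semigroup algebra, and assume that $U$ is klt. For every large $r$, some principal $\Gm^r$-bundle over $U$ has a K\"ahler--Einstein Fano compactification of cluster type.
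\item Let $U$ be a mutation variety of dimension $n$, and let $r\geq 1$ satisfy $\delta(U)>\frac{n+1}{n+r+1}$. Then $U\times\Gm^r$ has a K\"ahler--Einstein Fano compactification.
\end{enumerate}
\end{theorem}

The proof uses conic bundles of the form $ab=f$. The K-stability of particular varieties of this shape has been studied in~\cite{CS19,LP22,CDF23}. Combining Theorems~\ref{thm:dt} and~\ref{thm:stab}, we obtain an explicit number of torus factors.

\begin{corollary}\label{cor:entropy}
In the setting of Theorem~\ref{thm:dt}, the variety $U\times\Gm^r$ has a K\"ahler--Einstein Fano compactification for every $r>(n+1)(\lambda-\lambda^{1-n})$. In particular, one factor suffices when $\lambda=1$.
\end{corollary}

Two things are left open. We do not classify the mutation varieties of dimension at least three that have a K\"ahler--Einstein anticanonical compactification. Also, our obstructions do not apply to compactifications that add divisors other than poles of the volume form.

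Section~\ref{sec:prel} contains the definitions and the results that we quote, and Section~\ref{sec:ex} contains examples. In Section~\ref{sec:more}, we construct compactifications whose K-stability can be tested on monomial valuations. The theorems on cluster algebras, surfaces, and stabilization are proved in Sections~\ref{sec:clus}, \ref{sec:surf}, and~\ref{sec:stab}, respectively.

\section{Preliminaries}\label{sec:prel}

We work over $\cc$. Throughout, $N=\zz^n$ with $n\geq 2$ has basis $e_1,\dots,e_n$, and $M$ is the dual lattice. We set $\Omega=d\log x_1\wedge\dots\wedge d\log x_n$. A vector $u\in N_\rr$ is identified with the \emph{monomial valuation}
\[
u\Big(\sum c_ax^a\Big)=\min\{\langle u,a\rangle\mid c_a\neq 0\}.
\]
For a divisorial valuation $v=c\cdot\ord_E$ of $\cc(M)$, we write $A(v)=c(1+\ord_E\Omega)$. This is the log discrepancy of $v$ with respect to any toric log Calabi--Yau pair. Hence $A(v)\geq 0$, with equality exactly when $v$ is monomial.

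\subsection{Mutation varieties}
In this subsection, we define the affine varieties and the compactifications that we study.

\begin{definition}\label{def:mv}
A \emph{mutation variety} is a klt affine variety $U=\Spec R$ such that $R\subseteq\cc[M]$, the fraction field of $R$ is $\cc(M)$, and $\Omega$ has neither zeros nor poles on $U$. An \emph{anticanonical compactification} of $U$ is a klt Fano variety $X$ containing $U$ as an open subset, such that $\ddiv_X\Omega=-B$, where $B=X\setminus U$.
\end{definition}

The klt spectrum of a mutation algebra is a mutation variety, since it is covered in codimension one by tori with the same volume form~\cite[proof of Theorem 6.1]{EFMS25}.

\subsection{Cluster varieties}
We use the conventions of~\cite[\S 2.1]{EFMS25}, with invertible frozen variables. By a \emph{cluster variety} we mean the spectrum of an upper cluster algebra $R$ that is a mutation variety. The condition does not depend on the seed, because a mutation changes $\Omega$ only by a sign. Locally acyclic cluster algebras give cluster varieties by~\cite{Mul13,BMRS15}.

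Fix a seed and a mutable vertex $k$. Let $b_k=(b_{ik})_i\in M$ be the corresponding column of the exchange matrix. An element $f\in R$ is also a Laurent polynomial in the seed mutated at $k$. Therefore,
\begin{equation}\label{eq:div}
\text{for $j>0$, the coefficient of $x_k^{-j}$ in $f$ is divisible by $(1+x^{b_k})^j$.}
\end{equation}

\subsection{Donaldson--Thomas transformations}
Let $Q\subset N_\rr$ be a rational polytope with the origin in its interior, and let $Q^\vee=\{a\mid \langle u,a\rangle\geq -1\text{ for all }u\in Q\}$. For a real number $m\geq 0$, set
\[
R^Q_m=\{f\in R\mid u(f)\geq -m\text{ for all }u\in Q\}.
\]
This is the space of elements of $R$ with exponents in $mQ^\vee$. It is enough to impose the inequalities at the vertices of $Q$. Let $\deg f$ be the least $m$ with $f\in R_m^Q$.

Given a total order $\prec$ on $M$ compatible with addition, let $\nu(f)$ be the smallest exponent of a nonzero Laurent polynomial $f$. This defines a valuation of $\cc(M)$. The following definition isolates the property of the transformations of~\cite{GS18} that we need.

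\begin{definition}\label{def:dt}
An automorphism $\tau$ of $U$ is a \emph{Donaldson--Thomas transformation} if, for some order $\prec$, we have $\nu(\tau^*x^a)=-a$ for all $a\in M$. Let $\|\tau\|$ be the supremum of $\deg(\tau^*f)/\deg f$ over the nonconstant $f\in R$. The \emph{growth rate} of $\tau$ is
\[
\lambda(\tau)=\lim_{k\to\infty}\max\{\|\tau^k\|,\|\tau^{-k}\|\}^{1/k}.
\]
\end{definition}

The norms are finite by Lemma~\ref{lem:aut}, and the limit does not depend on $Q$.

\subsection{K-stability}
Let $X$ be a klt Fano variety of dimension $n$, and let $v$ be a divisorial valuation with log discrepancy $A_X(v)$. A basis of a vector space is \emph{adapted} to a filtration if each step of the filtration is spanned by basis elements. Any two filtrations have a common adapted basis. The mean of $v$ over a basis is largest when the basis is adapted to $v$.

Let $S_X(v)$ and $T_X(v)$ be the limits, over divisible $m$, of the mean and of the maximum of $v/m$ on an adapted basis of $H^0(-mK_X)$. Set
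\[
\beta_X(v)=A_X(v)-S_X(v),\qquad \delta(X)=\inf_v A_X(v)/S_X(v).
\]

\begin{theorem}\label{thm:K}
Let $X$ be a klt Fano variety of dimension $n$.
\begin{enumerate}
\item \cite{Ber16,Li22,LXZ22} $X$ is K\"ahler--Einstein if and only if it is K-polystable.
\item \cite{LX14,Li17,Fuj19} $X$ is K-semistable if and only if $\beta_X\geq 0$. It is K-polystable if, in addition, every $v$ with $\beta_X(v)=0$ is induced by a one-parameter subgroup of ${\rm Aut}(X)$.
\item \cite{Zhu21} If a reductive group $G$ acts on $X$ and $\beta_X(v)>0$ for every $G$-invariant $v$, then $X$ is K-polystable.
\item \cite{BJ20} We have $T_X(v)\leq (n+1)S_X(v)$ and $\delta(X)>0$.
\item \cite[Theorem 3]{Liu18} Assume that $n=2$, that $X$ is K\"ahler--Einstein, and that $X$ has a point whose local orbifold group has order $q$. Then $K_X^2\leq 9/q$. If equality holds, then $X$ is a quotient of $\pp^2$ by a finite group.
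\end{enumerate}
\end{theorem}

\section{Explicit examples}\label{sec:ex}

In this section, we check the hypotheses of the main theorems in several examples.

\subsection{Discriminants of surfaces}
We start with two families of mutation surfaces.

\begin{example}\label{ex:rank2}
The surface $\mathcal{A}(a,b)$ is the complement of a cycle of four curves in a blow-up of $\pp^1\times\pp^1$ at $a+b$ points~\cite[\S 3.1]{EFMS25}. The self-intersections of the curves are $-a,-b,0,0$, and the intersection matrix has determinant $-ab$. Thus $d(\mathcal{A}(a,b))=ab$, and the class group of $\mathcal{A}(a,b)$ has rank $a+b-2$.
\end{example}

\begin{example}
Let $U$ be the complement of an irreducible nodal anticanonical curve in a smooth del Pezzo surface of degree $d$. It contains a torus~\cite[\S 1]{GHK15}, so it is a mutation variety, and $d(U)=d$. The blow-ups of $\pp^2$ at one or two points are not K\"ahler--Einstein. By Theorem~\ref{thm:surf}, they become so after a birational modification along the nodal curve. The plane shows that case (2) of the theorem occurs.
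\end{example}

\subsection{Cluster algebras of finite type}
We describe two sources of Donaldson--Thomas transformations.

\begin{example}\label{ex:finite}
Consider a connected bipartite seed of rank $n\geq 2$ without frozen variables. Mutate first at all sources $i$ and then at all sinks $j$. The exchange matrix is unchanged, so we obtain an automorphism with
\[
\tau^*x_i=x_i^{-1}\Big(1+\prod_j x_j^{|b_{ji}|}\Big),\qquad
\tau^*x_j=x_j^{-1}\Big(1+\prod_i(\tau^*x_i)^{|b_{ij}|}\Big).
\]
Choose an order in which the exponents of the $x_j$ are positive and those of the $x_i$ are negative. Then $\tau$ is a Donaldson--Thomas transformation. Every cluster algebra of irreducible finite type has such a seed~\cite{FZ03}. In that case $\tau$ has finite order, as it permutes the finitely many cluster variables.
\end{example}

\begin{example}
Consider a cluster variety with a seed of maximal rank that has a reddening sequence. The twist automorphism of Donaldson--Thomas type~\cite{KQW23} sends $x^a$ to the Laurent monomial of degree $-a$ in the reddened seed. It satisfies Definition~\ref{def:dt} for any order in which all the $b_k$ are positive. In finite type, a power of it fixes the frozen variables and multiplies each initial cluster variable by a frozen monomial. So $\lambda=1$, and Corollary~\ref{cor:entropy} applies with $r=1$.
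\end{example}

\subsection{Quivers with many arrows}
The hypothesis of Theorem~\ref{thm:wild} can be checked on a single acyclic seed.

\begin{example}\label{ex:fork}
Consider an acyclic quiver with at least $c\geq 2$ arrows between any two vertices. By Warkentin's theory of forks~\cite[Lemma 2.5 and its proof]{War14}, each quiver in its mutation class is reached by mutations that do not decrease the number of arrows between any two vertices. Hence $|b_{ij}b_{ji}|\geq c^2$ in every seed.
\end{example}

\section{Anticanonical compactifications and monomial valuations}\label{sec:more}

In this section, $U=\Spec R$ is a mutation variety of dimension $n$. We describe its anticanonical compactifications by polytopes, and we prove the criterion behind our existence results.

\subsection{Compactifications from polytopes}
The next proposition is a form of~\cite[Corollary 1.2]{EFMS25} with prescribed boundary. For compactifications of cluster varieties by polytopes, see also~\cite[\S 8]{GHKK18}.

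\begin{proposition}\label{prop:poly}
The following statements hold.
\begin{enumerate}
\item Let $X$ be an anticanonical compactification of $U$. There is a rational polytope $P_X\subset M_\rr$, with the origin in its interior, such that $u(B)=\max_{a\in P_X}\langle -u,a\rangle$ for $u\in N$. The space $H^0(mB)$ consists of the elements of $R$ with exponents in $mP_X$.
\item Let $Q\subset N_\rr$ be a polytope with primitive vertices and the origin in its interior. There is an anticanonical compactification with $H^0(mB)=R^Q_m$ for all integers $m\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), choose $m_0$ with $m_0B$ very ample. Let $m_0P_X$ be the convex hull of the exponents that occur in $H^0(m_0B)$. Global generation gives the formula for $u(B)$. Since $u(B)=A_X(u)>0$ for $u\neq 0$, the origin is interior. If $f\in H^0(mB)$, then $u(f)\geq -m\,u(B)$ for all $u$, so the exponents of $f$ lie in $mP_X$. The converse holds because the components of $B$ are monomial valuations.

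We prove (2). Let $u_1,\dots,u_k$ be the vertices of $Q$. Choose a normal projective compactification of $U$ whose boundary is the support of an effective ample divisor. Let $Y$ be a smooth projective variety that dominates it and the toric Fano variety of $Q$. Let $H$ be the pullback of the ample divisor and $E$ its support. We may assume that $E$ has simple normal crossings. As $U$ is klt and $A(u_i)=0$, each $u_i$ is a component of $E$.

Let $L$ be the part of the pullback of the toric boundary that is supported on $E$. The divisor $F=\ddiv_Y\Omega+E$ is effective. Its components lie in $E$ or are exceptional over $U$, and none of them is a $u_i$. It follows that $H^0(Y,mL+m'F)=R_m^Q$ for all $m,m'\geq 0$. Take $H'\sim_\qq H$ general and rational numbers $0<\epsilon\ll\epsilon'\ll 1$. Then
\[
F+\epsilon L\sim_\qq K_Y+(E+\epsilon L-\epsilon'H+\epsilon'H'),
\]
and the pair on the right is klt. By~\cite{BCHM10}, the ring $\mathcal{R}=\bigoplus R^Q_mt^m$ is finitely generated.

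Extend $u_i$ to $\cc(M)(t)$ by giving $t$ weight one. The ring $\mathcal{R}$ is the intersection of $R[t]$ with the valuation rings of these extensions. So it is normal, and each height one prime containing $t$ is given by one of them. In particular, the divisor of $t$ is reduced. Thus $X=\Proj\mathcal{R}$ contains $U$, the boundary $B$ is an ample $\qq$-Cartier divisor whose components are among the $u_i$, and $H^0(mB)=R^Q_m$. We get $\ddiv_X\Omega=-B$. Finally, $A_X(v)=A(v)+v(B)$ is positive when $v$ has center in $B$, so $X$ is klt.
\end{proof}

The \emph{width} of a bounded subset of $M_\rr$ is the sum of the side lengths of the smallest coordinate box containing it. We call $X$ \emph{small} if $P_X$ has width less than one.

\begin{lemma}\label{lem:approx}
Let $Q$ be a rational polytope with the origin in its interior, and let $\epsilon>0$. For every large $j$, there is a small anticanonical compactification with
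\[
R^Q_{m/(1+\epsilon)j}\subseteq H^0(mB)\subseteq R^Q_{m/j}\qquad\text{for all }m.
\]
\end{lemma}

\begin{proof}
Every point of norm $O(j)$ lies within distance $o(j)$ of a primitive vector. Indeed, we can move its first coordinate to a nearby prime, up to sign, and make its second coordinate coprime to that prime. Apply this to the vertices of $(1+\epsilon/2)jQ$. We obtain a polytope $Q_j$ with primitive vertices and $jQ\subseteq Q_j\subseteq(1+\epsilon)jQ$. The associated compactification satisfies $P_X\subseteq Q^\vee/j$.
\end{proof}

\subsection{Stability of small compactifications}
For a divisorial valuation $v$, let $\Phi(v)$ be the limit of the mean of $-v(f)/m$ over a basis of $H^0(mB)\subset R$ adapted to $v$. Set $\Phi(0)=0$. Then
\begin{equation}\label{eq:beta}
S_X(v)=v(B)-\Phi(v),\qquad \beta_X(v)=A(v)+\Phi(v).
\end{equation}
In particular, $\Phi\geq 0$ on $N$ if $X$ is K-semistable. We prove a converse for small $X$. It is an effective instance of the known principle that K-stability is tested on log canonical places of complements~\cite{BLX22,ABB23}.

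\begin{lemma}\label{lem:izumi}
Let $v=\ord_E$, and define $u\in N$ by $\langle u,a\rangle=v(x^a)$. If the set of exponents of $f\in\cc[M]\setminus\{0\}$ has width at most $\omega$, then $v(f)\leq u(f)+\omega A(v)$.
\end{lemma}

\begin{proof}
Let $\partial_i=x_i\,\partial/\partial x_i$. For $g\neq 0$, the form $(\partial_ig/g)\,\Omega$ is a wedge product of logarithmic differentials, so it has at most a simple pole along $E$. Hence $v((\partial_i-c)g)\geq v(g)-A(v)$ for every constant $c$. For each exponent $a$ of $f$, a product of at most $\omega$ operators $\partial_i-c$ sends $f$ to a nonzero multiple of $x^a$. Therefore $\langle u,a\rangle\geq v(f)-\omega A(v)$.
\end{proof}

\begin{proposition}\label{prop:crit}
Let $X$ be a small anticanonical compactification.
\begin{enumerate}
\item If $c\geq 0$ and $\Phi(u)\geq -c\,u(B)$ for all $u\in N$, then $\delta(X)\geq 1/(1+c)$.
\item Assume that $\Phi\geq 0$ on $N$, and that $R$ is graded by every $u\in N$ with $\Phi(u)=0$. Then $X$ is K\"ahler--Einstein.
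\end{enumerate}
\end{proposition}

\begin{proof}
Let $\omega<1$ be the width of $P_X$, and let $v$ and $u$ be as in Lemma~\ref{lem:izumi}. Applying the lemma to the elements of $H^0(mB)$, we obtain
\[
\Phi(v)\geq\Phi(u)-\omega A(v),\qquad u(B)\leq v(B)+\omega A(v).
\]
In case (1), this gives $S_X(v)\leq(1+c)(v(B)+\omega A(v))\leq(1+c)A_X(v)$.

In case (2), it gives $\beta_X(v)\geq(1-\omega)A(v)+\Phi(u)\geq 0$. If $\beta_X(v)=0$, then $v=u$ and $\Phi(u)=0$. The grading by $u$ preserves each $H^0(mB)$ by Proposition~\ref{prop:poly}(1). So it defines a $\Gm$-action on $X$ that induces $v$. We conclude by Theorem~\ref{thm:K}.
\end{proof}

\section{K-stability of cluster varieties}\label{sec:clus}

In this section, we prove the results of Subsection~\ref{subsec:clus}.

\begin{lemma}\label{lem:aut}
Every automorphism $\tau$ of a mutation variety permutes the valuations given by primitive vectors of $N$.
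\end{lemma}

\begin{proof}
The ratio $\tau^*\Omega/\Omega$ is a unit of $R$, so it equals $cx^a$. The form $\tau^*\Omega$ is a wedge product of logarithmic differentials, so it has at most a simple pole along every toric divisor. This forces $a=0$. Hence $\tau$ preserves the function $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dt}]
First, we construct a compactification that is almost invariant. Fix a rational number $\kappa_0>\lambda$, and choose $k_0\geq 1$ with $\|\tau^k\|\leq\kappa_0^{|k|}$ for $|k|\geq k_0$. Set
\[
\deg'f=\max_{k\in\zz}\ \kappa_0^{-|k|}\deg\big((\tau^k)^*f\big).
\]
The maximum is attained for some $|k|<k_0$. By Lemma~\ref{lem:aut}, the function $\deg'$ is the degree associated to a rational polytope. It is multiplied by at most $\kappa_0$ under $\tau^{\pm1}$. Let $\kappa>\kappa_0$. Lemma~\ref{lem:approx} gives a small anticanonical compactification whose spaces $R_m=H^0(mB)$ satisfy
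\begin{equation}\label{eq:distort}
R_{m/\kappa}\subseteq\tau^*R_m\subseteq R_{\kappa m}.
\end{equation}

Next, we compare two Newton--Okounkov bodies. Write $\nu^+=\nu$, and let $\nu^-(f)$ be the largest exponent of $f$. Let $\Pi^\pm\subseteq P_X$ be the closure of $\bigcup_m\nu^\pm(R_m\setminus\{0\})/m$. Both are convex bodies of volume $B^n/n!$, and the sets $\nu^\pm(R_m\setminus\{0\})/m$ equidistribute in them~\cite{KK12,LM09}. Let $p^\pm$ be their barycenters. For $u\in N$, we have $u(f)\leq\langle u,\nu^\pm(f)\rangle$. Averaging over a basis adapted to both $u$ and $\nu^\pm$, we get
\begin{equation}\label{eq:bary}
\Phi(u)\geq-\langle u,p^+\rangle,\qquad \Phi(u)\geq-\langle u,p^-\rangle.
\end{equation}
By Definition~\ref{def:dt}, we have $\nu^+(\tau^*f)=-\nu^-(f)$. So~\eqref{eq:distort} gives
\[
\kappa^{-1}\Pi^+\subseteq-\Pi^-\subseteq\kappa\,\Pi^+.
\]
The body on the left takes up the fraction $\kappa^{-n}$ of the volume of $-\Pi^-$. Therefore
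\[
-p^-=\kappa^{-n-1}p^++(\kappa-\kappa^{1-n})\,p\qquad\text{for some }p\in\Pi^+.
\]
Together with~\eqref{eq:bary}, this yields
\[
(1+\kappa^{-n-1})\,\Phi(u)\geq(\kappa-\kappa^{1-n})\langle u,p\rangle\geq-(\kappa-\kappa^{1-n})\,u(B).
\]
By Proposition~\ref{prop:crit}(1), we have $\delta(X)\geq(1+\kappa-\kappa^{1-n})^{-1}$. Letting $\kappa$ tend to $\lambda$ proves (1).

Now assume that $U$ is a cluster variety and that $\tau$ has finite order. Take a polytope with primitive vertices that contains a large ball, and let $Q$ be the convex hull of the $\tau$-orbits of its vertices. The compactification associated to $Q$ is small and satisfies~\eqref{eq:distort} with $\kappa=1$. Hence $\Pi^-=-\Pi^+$, and adding the inequalities~\eqref{eq:bary} gives $\Phi\geq 0$.

Suppose that $\langle u,b_k\rangle\neq 0$ for some mutable vertex $k$. We show that $\Phi(u)>0$. Let $b=\pm b_k$ be such that $\langle u,b\rangle<0$. Assume first that $b\succ 0$. Let $f\in R$ and $a=\nu^+(f)$, and suppose that $a_k=-j<0$. By~\eqref{eq:div}, the part of $f$ supported on $a+\zz b$ is divisible by $(1+x^b)^j$. Its smallest exponent is $a$, so it has an exponent $a+j'b$ with $j'\geq j$. Thus every nonzero $f\in R$ satisfies
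\[
-u(f)\geq-\langle u,a\rangle+|\langle u,b\rangle|\max\{0,-a_k\},\qquad a=\nu^+(f).
\]
The $k$-th coordinate takes both signs on $\Pi^+$, as one sees from $x_k$ and $\tau^*x_k$. Hence the first inequality of~\eqref{eq:bary} is strict. If $b\prec 0$, the same argument with $\nu^-$ shows that the second one is strict. In both cases $\Phi(u)>0$.

So $\Phi(u)=0$ implies that $\langle u,b_k\rangle=0$ for all mutable $k$. Then all cluster variables are homogeneous for $u$, and $u$ grades $R$. Part (2) follows from Proposition~\ref{prop:crit}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Let $X$ be an anticanonical compactification, and let $1,\dots,k$ be the mutable vertices. Each seed determines valuations $e_1,\dots,e_k$. Set $\phi_i=e_i(B)=A_X(e_i)$. These are positive rational numbers whose denominators divide the Cartier index of $B$. So we may choose a seed that minimizes $\phi_1\cdots\phi_k$.

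The mutation at $i$ replaces $e_i$ by $-e_i$. It does not change $e_j$ for $j\neq i$, because the exchange binomial is not divisible by $x_j$. By minimality, $\phi_i':=(-e_i)(B)\geq\phi_i$. The $i$-th coordinate maps $P_X$ onto $[-\phi_i,\phi_i']$. Set
\[
w_i=\phi_i+\phi_i',\qquad a_i=\phi_i/w_i\leq 1/2 .
\]
For divisible $m$, some $f\in H^0(mB)$ has $e_j(f)=-m\phi_j$. By~\eqref{eq:div}, the polytope $P_X$ contains a translate of the segment $[0,\phi_jb_j]$. So $|b_{ij}|\phi_j\leq w_i$, and hence
\[
a_ia_j\leq|b_{ij}b_{ji}|^{-1}<1/(4n^2)\qquad(i\neq j).
\]

Order the vertices so that $a_1\geq\dots\geq a_k$. We claim that $a_1+(2n-1)a_2<1$. We have $a_2<1/(2n)$, so the claim is clear if $a_1\leq 1/(2n)$. Otherwise, the left-hand side is less than $a_1+(2n-1)/(4n^2a_1)$. This is a convex function of $a_1$, and it is at most one at $a_1=1/(2n)$ and at $a_1=1/2$. The claim follows. As $k\leq n$, we deduce that
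\[
t:=1-(a_1+\dots+a_{k-1})>(2n+1-k)a_2\geq(n+1)a_k .
\]

Choose a vertex $p_i$ of $P_X$ whose $i$-th coordinate is $\phi_i'$, and consider the rational point
\[
p=a_1p_1+\dots+a_{k-1}p_{k-1}+tp_k\in P_X .
\]
For $i<k$, its $i$-th coordinate is at least $-\phi_i+a_iw_i=0$. Its $k$-th coordinate is at least $-\phi_k+tw_k>n\phi_k$. So, for divisible $m$, the monomial $x^{mp}$ belongs to $R$. By Proposition~\ref{prop:poly}(1), it belongs to $H^0(mB)$. Therefore $T_X(e_k)>(n+1)\phi_k$, and Theorem~\ref{thm:K}(4) gives $S_X(e_k)>A_X(e_k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:acyclic}]
In both cases the cluster algebra is acyclic, so $U$ is a cluster variety. Part (1) follows from Theorem~\ref{thm:dt}(2) and Example~\ref{ex:finite}. Part (2) follows from Theorem~\ref{thm:wild} and Example~\ref{ex:fork}.
\end{proof}

\section{K-stability of mutation surfaces}\label{sec:surf}

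In this section, $U$ is a mutation variety of dimension two and $d=d(U)$. We prove the results of Subsection~\ref{subsec:surf}.

\subsection{The tropical plane}
Take a dlt modification of an anticanonical compactification, and resolve the Du Val points of $U$ minimally. We obtain a smooth rational surface $Y$ with a connected divisor $D=-\ddiv_Y\Omega$, which supports a big and nef divisor. The components $D_i$ are monomial valuations, so they are rational. By adjunction, they form a cycle. We blow up nodes of $D$ whenever it is convenient. Every primitive vector $v\in N$ then appears as a component $D_v$.

We recall the affine structure of~\cite[\S 1]{GHK15}. Let $\sk$ be the union of the cones of monomial valuations at the nodes of $D$. Write $v_i$, $i\in\zz$, for the lifts of the $\ord_{D_i}$ to the universal cover of $\sk\setminus\{0\}$. The cover develops into $\rr^2$ by the rules
\[
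\det(v_i,v_{i+1})=1,\qquad v_{i-1}+(D_i^2)\,v_i+v_{i+1}=0 .
\]
The deck transformation $\mu$ acts through a matrix in ${\rm SL}_2(\zz)$, which we also call $\mu$. We use the same letter for a point of $\sk$, a lift of it, and its image in $\rr^2$.

A rational piecewise linear function $\phi$ on $\sk$ gives a divisor $L_\phi=\sum\phi(v_i)D_i$, compatibly with pullback. The number $L_\phi\cdot D_i$ is the bend of $\phi$ at $v_i$. More generally, if $v$ is primitive and $\phi$ is linear on convex sectors $[a,v]$ and $[v,b]$, then
\begin{equation}\label{eq:bend}
L_\phi\cdot D_v=\frac{\phi(a)}{\det(a,v)}+\frac{\phi(b)}{\det(v,b)}-\frac{\phi(v)\det(a,b)}{\det(a,v)\det(v,b)} .
\end{equation}
We call $\phi$ \emph{convex} if all its bends are nonnegative. If $\phi$ is convex and nonnegative, then $L_\phi$ is nef. For a nonzero $f\in R$, set $h_f(v)=-v(f)$. This function is convex, because $L_{h_f}$ is linearly equivalent to an effective divisor with no component in $D$. We have $H^0(mL_\phi)=\{f\in R\mid h_f\leq m\phi\}$. If $\phi$ is positive, these are the spaces $R^Q_m$, where $Q\subset N_\rr$ is the convex hull of the points $v_i/\phi(v_i)$ on a sufficiently high model.

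Fix a positive convex $\phi$ and a primitive $v$. Define
\[
V(s)=\lim_{m\to\infty}\frac{2}{m^2}\dim\{f\in H^0(mL_\phi)\mid h_f(v)\leq ms\}.
\]
The derivative $V'(s)$ is twice the length of a slice of a Newton--Okounkov polygon~\cite{LM09}. So $V'$ is concave on its support and has integral $L_\phi^2$. If $H^0(mL_\phi)=H^0(mB)$ for an anticanonical compactification, then
\begin{equation}\label{eq:moment}
B^2\,\Phi(v)=\int_\rr sV'(s)\,ds=\int_0^\infty sV'(s)\,ds-\int_{-\infty}^0V(s)\,ds .
\end{equation}

Choose a Euclidean norm on $\rr^2$ with area form $\det$. Let $\Theta(v)>0$ be the angle from $v$ to $\mu v$ in the universal cover.

\begin{lemma}\label{lem:angle}
The following statements hold.
\begin{enumerate}
\item We have $d=2-\tr\mu$, and $\Theta(v)\leq 2\pi$ for all $v$.
\item If $\phi\leq\rho\,|\cdot|$ on the sector $[v,\mu v]$, then $V(0)\leq\rho^2\max\{0,\Theta(v)-\pi\}$.
\end{enumerate}
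\end{lemma}

\begin{proof}
Let $\psi$ be piecewise linear with $\psi(v)=0$, and regard it as a function of the angle $\vartheta$ on the unit circle. Its bends, multiplied by $|v_i|$, are the masses of the measure $\psi+\psi''$. Integrating by parts, we get
\begin{equation}\label{eq:wirt}
L_\psi^2=\int_0^{\Theta(v)}(\psi^2-\psi'^2)\,d\vartheta .
\end{equation}
Every interval longer than $\pi$ supports a function for which this integral is positive. By the Hodge index theorem, $[0,\Theta(v)]$ cannot contain two disjoint such intervals. So $\Theta(v)\leq 2\pi$. The standard formula for a cyclic tridiagonal matrix gives $\det(-D_i\cdot D_j)=\tr\mu-2$. This number is at most zero, since $(D_i\cdot D_j)$ has exactly one positive eigenvalue. This proves (1).

For (2), note that $V(0)$ is the volume of the effective divisor $L_\phi-\phi(v)D_v$. The positive part of its Zariski decomposition is $L_\psi$, with $0\leq\psi\leq\phi$ and $\psi(v)=0$. By Wirtinger's inequality, an interval of length at most $\pi/2$ at either end of $[0,\Theta(v)]$ contributes at most zero to~\eqref{eq:wirt}. On the rest, the integrand is at most $\rho^2$.
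\end{proof}

If $d>0$, then $\mu$ fixes no ray of $\rr^2$. So the universal cover of $\sk\setminus\{0\}$ is identified with that of $\rr^2\setminus\{0\}$, and $0<\Theta<2\pi$.

\subsection{Discriminant at most four}
In this subsection, we treat the surfaces with elliptic or parabolic monodromy.

\begin{proposition}\label{prop:low}
If $d\leq 4$, then $U$ has a K\"ahler--Einstein anticanonical compactification.
\end{proposition}

\begin{proof}
First, assume that $1\leq d\leq 4$. It suffices to find a positive convex $\phi$ with
\begin{equation}\label{eq:grun}
\sup_v V(0)/L_\phi^2<4/9 .
\end{equation}
Indeed, by Lemma~\ref{lem:approx}, the same inequality then holds for a small anticanonical compactification. By Gr\"unbaum's inequality~\cite{Gru60}, a half-plane containing the barycenter of a planar convex body contains at least $4/9$ of its area. So $\Phi(v)>0$ for all primitive $v$, and Proposition~\ref{prop:crit}(2) applies.

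If $d\leq 3$, then $\mu$ has order $6$, $4$, or $3$. For an invariant norm, $\Theta$ is a constant, and $\Theta\leq 5\pi/3$. Let $\phi$ be the gauge function of an invariant rational polygon close to the unit disc. Formula~\eqref{eq:wirt} holds for $\phi$ by periodicity, so $L_\phi^2$ is close to $\Theta$. Since $(\Theta-\pi)/\Theta\leq 2/5$, Lemma~\ref{lem:angle}(2) gives~\eqref{eq:grun}.

If $d=4$, then $\mu(x,y)=-(x+ky,y)$ in suitable integral coordinates, and the half-plane $y\geq 0$ is a fundamental domain. On it, set $\phi=|x|+jy$ for a large integer $j$. The bends are $2$ and $2j-k$, so $\phi$ is convex and $L_\phi^2=4j-k$. Use the norm $(x^2/j+jy^2)^{1/2}$. In orthonormal coordinates, $\mu$ tends to $-1$ as $j\to\infty$. So $\Theta$ tends to $\pi$ uniformly, and Lemma~\ref{lem:angle}(2) applies with $\rho=2\sqrt j$. Thus $V(0)=o(j)$ uniformly in $v$, and~\eqref{eq:grun} holds.

Now assume that $d=0$. By the Hodge index theorem, a nonzero combination of the $D_i$ is numerically trivial. So $R$ has a nonconstant unit, and we may assume that the coordinate $z=x_2$ is a unit. Consider a prime divisor of $U$ that is not a divisor of the torus. It has $A=1$. By the classification of such valuations in~\cite[\S 2.1]{Cor23}, it is monomial in $x_1^{\pm1}$ and $z-c$ for some $c\neq 0$, with weight one on $z-c$. Therefore $R$ is generated over $\cc[z^{\pm1}]$ by two elements $x=x_1g_+(z)$ and $y=x_1^{-1}g_-(z)$. That is,
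\[
R=\cc[x,y,z^{\pm1}]/(xy-g(z)),
\]
where $g$ is a polynomial of degree $k\geq 0$ with $g(0)\neq 0$.

We use $x,z$ as torus coordinates. For a monomial valuation $u$, set $\zeta=u(z)$ and $\eta=u(x)-\frac12\min\{0,k\zeta\}$. The functions $x^jz^i$ with $j\geq0$ and $y^{-j}z^i$ with $j<0$ form a basis of $R$ adapted to every $u$. With $l=i+k|j|/4$, the value of $u$ on such a function is
\[
j\eta+l\zeta-k|j||\zeta|/4 .
\]
Let $t$ be a large multiple of $4$. The four vectors with $(\eta,\zeta)=(\pm(t^2+1),\pm t)$ are primitive, and they define a small anticanonical compactification. The space $H^0(mB)$ is spanned by the basis elements for which $(j,l)/m$ lies in a fixed polygon. This polygon is symmetric in both axes. Hence $\Phi(u)=Ck|\zeta|$ for some $C>0$. If $k\zeta=0$, then $u$ grades $R$. So Proposition~\ref{prop:crit}(2) applies.
\end{proof}

\subsection{Discriminant at least five}
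From now on, we assume that $d\geq 5$. Then $\mu$ has two distinct negative eigenvalues. The quadratic form $q(v)=\det(v,\mu v)$ is indefinite and vanishes on the eigenlines. We have $q(v)>0$ if $\Theta(v)<\pi$, and $q(v)<0$ if $\Theta(v)>\pi$.

Let $w$ be a rational vector with $q:=q(w)>0$, and set $w'=\mu^{-1}w$. The sector $[w',w]$ is a convex fundamental domain. Let $\psi$ be the function on $\sk$ that is linear on this sector and equals one at $w'$ and $w$. Let $v=\alpha w'+\beta w$ be primitive, with $\alpha,\beta>0$, and set $e=\alpha+\beta$. Let $\psi_s$ be the function that is linear on $[w',v]$ and on $[v,w]$, with values $1,s,1$ at $w',v,w$. Thus $\psi_e=\psi$. Write $L_s=L_{\psi_s}$. Using $w'+\mu w=(2-d)w$ and~\eqref{eq:bend}, we compute
\begin{equation}\label{eq:mono}
q(v)=q\,(e^2-d\alpha\beta),\qquad
L_s\cdot D_v=\frac{e-s}{q\alpha\beta},\qquad
L_s^2=\frac1q\Big(d-\frac{(e-s)^2}{\alpha\beta}\Big).
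\end{equation}
The bend of $\psi_s$ at $w$ has the sign of $d\alpha\beta-e(e-s)$.

\begin{proposition}\label{prop:mid}
If $5\leq d\leq 8$, then $U$ has a K\"ahler--Einstein anticanonical compactification.
\end{proposition}

\begin{proof}
Fix a polytope $Q_0$ with primitive vertices such that $Q_0^\vee$ has width less than one. Let $w$ be a primitive vector of large norm in a fixed closed sector on which $q>0$. As $w$ tends to infinity, $\psi$ tends to zero pointwise. So we may assume that $\psi\leq 1$ at the vertices of $Q_0$, and that $q>32$. By convexity, $h_f(w)\leq m$ implies $h_f\leq m\psi$. Hence the convex hull of $w$ and $Q_0$ defines a small anticanonical compactification with $H^0(mB)=H^0(mL_\psi)$. By Proposition~\ref{prop:crit}(2), it suffices to show that $\Phi(v)>0$ for every primitive $v$.

If $q(v)\geq 0$, then $V(0)=0$ by Lemma~\ref{lem:angle}(2), and so $\Phi(v)>0$. Assume that $q(v)<0$. Then $\sigma:=e^2/(\alpha\beta)$ satisfies $4\leq\sigma<d$. By convexity of the $h_f$, we have $V(s)=\vol(L_s)$ for $s\leq e$. For $0\leq s\leq e$, the divisor $L_s$ is nef, so $V(s)=L_s^2$. Thus the graph of $V'$ over $[0,e]$ bounds a triangle of area $\sigma/q$, while
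\[
V(0)=(d-\sigma)/q\leq\sigma/q .
\]
Let $\ell(s)=V'(-s)$ for $s\leq 0$ be the reflected triangle. By concavity and the last inequality, $V'$ vanishes for $s<-e$. By concavity again, $V'-\ell$ is nonnegative on an interval $[s_1,0]$ and nonpositive to the left of it. It follows that $V(s)\leq\int_{-\infty}^s\ell$ for all $s\leq 0$. By~\eqref{eq:moment}, we get $\Phi(v)\geq 0$. Equality requires $V'=\ell$ on $(-\infty,0]$ and $d=2\sigma$. The latter means that $d=8$ and $\alpha=\beta$.

Suppose that equality holds. Then $V$ is strictly convex on $[-e,0]$, whereas $L_s^2$ is concave. So $L_s$ is not nef for small $s<0$. Since $L_0$ is big and nef, there is an irreducible curve $C$ with $L_0\cdot C=0$ and $L_s\cdot C<0$ for $s<0$. It is not a component of $D$, because $\psi_s$ is convex for $s$ near zero. So $C$ meets $D_v$ and no other component of $D$. The Hodge index theorem gives $C^2<0$. Adjunction then gives $C^2=-1$ and $D_v\cdot C=1$.

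Set $G=L_1-L_0$. The classes $L_\psi$ and $G$ are orthogonal, and
\[
L_\psi^2=8/q,\qquad G^2=-1/(q\alpha^2),\qquad L_\psi\cdot C=2\alpha,\qquad G\cdot C=1 .
\]
So the projection of $C$ to their span has square $-q\alpha^2/2$. The orthogonal complement of the span is negative definite, and hence $q\alpha^2\leq 2$. On the other hand, $v=\alpha(1+\mu^{-1})w$ and $\det(1+\mu^{-1})=-4$. So $4\alpha w$ is integral, and $\alpha\geq1/4$. This contradicts $q>32$.
\end{proof}

To prove instability, we compare an arbitrary compactification with one of the functions $\psi$.

\begin{proposition}\label{prop:high}
Assume that $d\geq 9$, and let $X$ be a K-semistable anticanonical compactification of $U$. Then $d=9$. Moreover, for some integer $q$, the surface $X$ has a point whose local orbifold group has order $q$, and $K_X^2=9/q$.
\end{proposition}

\begin{proof}
Let $L_\phi$ be the pullback of $B$. The function $\phi$ is positive and convex. First, we choose the valuation to be tested. For $v$ in the universal cover, set
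\[
g_+(v)=\max_u\frac{\det(v,u)}{\phi(u)},\qquad g_-(v)=\max_u\frac{\det(u,v)}{\phi(u)} .
\]
In the first maximum, $u$ runs over the half-turn after $v$. In the second, it runs over the half-turn before $v$. Both maxima are attained at some $v_i$. So $g_\pm$ are positive, continuous, rational piecewise linear, and $\mu$-invariant.

Let $v$ be an eigenvector with eigenvalue $-\chi$. The half-turn after $v$ is the half-turn before $\mu v$, and therefore $g_-(v)=g_-(\mu v)=\chi\,g_+(v)$. The two values of $\chi$ lie on opposite sides of $1$. So $g_+-g_-$ changes sign on each maximal sector where $q<0$. We conclude that there is a primitive $v$ with
\[
q(v)<0,\qquad g_+(v)=g_-(v)=:g .
\]

Next, we construct $w$. We have $\phi\geq\det(v,\cdot)/g$ on the half-turn after $v$, and $\phi\geq\det(\cdot,\mu v)/g$ on the half-turn before $\mu v$. Since $\pi<\Theta(v)<2\pi$, these half-turns overlap inside $[v,\mu v]$. Let $w$ be the point of the overlap where both linear functions equal one, and let $w'=\mu^{-1}w$. Then $\det(w',v)=\det(v,w)=g$. So $w'+w=cv$ with $cg=q(w)$, and $c\neq 0$ because $1+\mu^{-1}$ is invertible. Moreover,
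\[
c^2q(v)=q\big((1+\mu^{-1})w\big)=(4-d)\,q(w).
\]
Hence $q:=q(w)>0$, and we are in the setting of~\eqref{eq:mono} with $\alpha=\beta=1/c$.

By construction, $\psi_0\leq\phi$. Let $u_\pm$ be rational points where the maxima $g_\pm(v)$ are attained. On the part of the half-turn after $v$ that lies beyond $w$, the second linear function is strictly larger than the first. So $u_+$ lies in the sector $(v,w]$. In the same way, $u_-$ lies in $[w',v)$. Thus $\phi(u_\pm)=\psi_0(u_\pm)$.

Now we estimate the two terms of~\eqref{eq:moment}. Set $s_0=\alpha(2-\sqrt d)$, so that $L_s^2>0$ for $s_0<s\leq 2\alpha$. For $s_0\leq s\leq 0$, we have $\psi_s\leq\phi$, and Riemann--Roch gives
\begin{equation}\label{eq:neg}
V(s)\geq\vol(L_s)\geq L_s^2 .
\end{equation}
Let $s\geq 0$ with $ms\in\zz$, and let $f\in H^0(mB)$ satisfy $h_f(v)\leq ms$. Then $h_f\leq m\psi_s$ at $u_-$, $v$, and $u_+$. By convexity, this holds on all of $[u_-,u_+]$. So $f$ is a section of $\lfloor mL_s\rfloor$ near $D_v$. Its restriction to $D_v\simeq\pp^1$ is zero exactly when $h_f(v)<ms$, and it lies in a space of dimension at most $\max\{0,mL_s\cdot D_v+1\}$. In the limit, we obtain
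\begin{equation}\label{eq:pos}
V'(s)\leq\max\{0,2L_s\cdot D_v\}=\max\{0,(L_s^2)'\}\qquad(s\geq 0).
\end{equation}
Substituting~\eqref{eq:neg} and~\eqref{eq:pos} in~\eqref{eq:moment}, we find that
\[
B^2\,\Phi(v)\leq\int_{s_0}^{2\alpha}s\,(L_s^2)'\,ds=\frac{2\alpha d}{q}\Big(1-\frac{\sqrt d}{3}\Big).
\]
As $X$ is K-semistable, we have $\Phi(v)\geq 0$. So $d=9$, and equality holds almost everywhere in~\eqref{eq:pos}.

In particular, $V'$ is positive on $(0,2\alpha)$, and so $\phi(v)\geq 2\alpha=\psi(v)$. The function $\phi-\psi$ is convex on $[u_-,u_+]$ and nonnegative at $v$. At $u_\pm$ it equals $\psi_0-\psi\leq0$. Hence it vanishes on $[u_-,u_+]$. Since $\psi_0<\psi$ in the interior of $[w',w]$, the two sectors coincide, and $\phi=\psi$. The components of $B$ are the rays where $\phi$ bends. So $B$ is irreducible and $w$ is primitive. The other components of $D$ are contracted to a cyclic quotient point of order $\det(w',w)=q$, and $K_X^2=L_\psi^2=9/q$.
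\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surf}]
Part (1) is given by Propositions~\ref{prop:low} and~\ref{prop:mid}. Part (3) is given by Proposition~\ref{prop:high}. Part (2) follows from the same proposition and Theorem~\ref{thm:K}(5).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank2}]
By Theorem~\ref{thm:surf} and Example~\ref{ex:rank2}, only the case $ab=9$ remains. Then the class group of $\mathcal{A}(a,b)$ has rank $a+b-2>0$. The complement of a curve in a finite quotient of $\pp^2$ has torsion class group. So no K\"ahler--Einstein anticanonical compactification exists.
\end{proof}

\section{K\"ahler--Einstein compactifications of torus bundles}\label{sec:stab}

In this section, we deduce the results of Subsection~\ref{subsec:stab} from a statement about arbitrary log Fano varieties.

\begin{proposition}\label{prop:bundle}
Let $Y$ be a log Fano variety of dimension $n$ such that $K_Y$ is $\qq$-Cartier.
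\begin{enumerate}
\item For every large $r$, some principal $\Gm^{r+1}$-bundle over $Y$ is an open subset of a K\"ahler--Einstein Fano variety $X$.
\item Assume that $Y$ is Fano, $r\geq 1$, and $\delta(Y)>\frac{n+1}{n+r+1}$. Then the same holds for the $\Gm^r$-bundle given by $r$ copies of $\mathcal{O}_Y(-lK_Y)$, for $l$ large and divisible.
\end{enumerate}
If $Y$ is of cluster type, then $X$ can be chosen of cluster type.
\end{proposition}

\begin{proof}
In case (1), choose a klt boundary $\Gamma\neq 0$ with $-(K_Y+\Gamma)$ ample, and a klt boundary $\Delta\geq\Gamma$ with $K_Y+\Delta\sim_\qq0$. Take $l$ divisible and so large that $-K_Y-l\Gamma$ is not pseudo-effective. Set $I=\{0,\dots,r\}$ and $L_0=l\Gamma$. In case (2), set $\Gamma=0$ and $I=\{1,\dots,r\}$, and let $l\Delta$ be a general member of $|-lK_Y|$. In both cases, set $L_1=\dots=L_r=l\Delta$. Let $s_i$ be the section that defines the Cartier divisor $L_i$.

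First, we construct $X$. Let $\pi\colon W\rightarrow Y$ be the fiber product of the conic bundles
\[
a_ib_i=s_i^2c_i^2\qquad(i\in I),
\]
where $a_i/c_i$ and $b_i/c_i$ take values in $\mathcal{O}_Y(L_i)$. The morphism $\pi$ is flat and generically smooth, with reduced Gorenstein fibers, so $W$ is normal. Set $t_i=a_i/(s_ic_i)$ and $H=\sum\{c_i=0\}$. The group $G=\Gm^I\rtimes\zz/2$ acts on $W$ by scaling and inverting the $t_i$. The form $\bigwedge d\log t_i$ generates $\omega_{W/Y}(H)$. Therefore, for every $\qq$-divisor $D\sim_\qq-K_Y$,
\begin{equation}\label{eq:crep}
(W,\pi^*D+H)\text{ is crepant birational to }(Y,D)\times(\pp^1,0+\infty)^I .
\end{equation}
Taking $D=\Delta$, we see that $(W,\pi^*\Gamma+(1-\epsilon)H)$ is klt for $0<\epsilon<1$. Its anti-log canonical divisor is $-\pi^*(K_Y+\Gamma)+\epsilon H$, which is ample for small $\epsilon$. So $W$ is log Fano. By~\cite{BCHM10}, its anticanonical model $X$ exists and is a klt Fano variety with a $G$-action, and $W\dashrightarrow X$ extracts no divisor. For divisible $m$, we have
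\begin{equation}\label{eq:sections}
H^0(X,-mK_X)=\bigoplus_{k\in\zz^I,\ |k_i|\leq m}H^0\Big(Y,-mK_Y-\sum|k_i|L_i\Big)\,t^k .
\end{equation}
Here each coefficient space is regarded as a subspace of $H^0(Y,-mK_Y)$. By the choice of $l$, the bounds $|k_i|\leq m$ are automatic.

The open set $W^\circ=\{a_ic_i\neq 0\text{ for all }i\}$ is the principal bundle given by the $\mathcal{O}_Y(L_i)$. Take $k=(m/l,0,\dots,0)$ in case (1) and $k=0$ in case (2). For large $m$, the divisor $-mK_Y-\sum k_iL_i$ is very ample, and it remains so if one $k_i$ is increased by one. The corresponding summands of~\eqref{eq:sections} embed $W^\circ$. Hence $W^\circ$ is an open subset of $X$.

Next, we show that $X$ is K-polystable. Let $v$ be a $G$-invariant divisorial valuation. Invariance under the torus gives
\[
v\Big(\sum g_kt^k\Big)=\min_k\{w(g_k)+\langle\zeta,k\rangle\},
\]
where $w$ is the restriction of $v$ to $\cc(Y)$. Invariance under the involution gives $\zeta=0$, so $w$ is divisorial. Choose a basis of each summand of~\eqref{eq:sections} adapted to $w$. Together they form a basis adapted to $v$. Let $mD_m$ be the mean of the divisors in $|-mK_Y|$ of its coefficients. By~\eqref{eq:crep}, we have
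\[
\beta_X(v)=A_Y(w)-\lim_{m\to\infty}w(D_m).
\]

Group the summands according to $j=m-l(|k_1|+\dots+|k_r|)$. The number of tuples $(k_1,\dots,k_r)$ with a given $j$ is asymptotic to a constant times $(m-j)^{r-1}$. The total dimension attached to each tuple is asymptotic to a constant times $j^{n'}$. Here $n'=n+1$ in case (1), where we sum over $k_0$, and $n'=n$ in case (2). Hence the mean $\theta_m$ of $j/m$ tends to
\[
\theta=\frac{\int_0^1x^{n'+1}(1-x)^{r-1}dx}{\int_0^1x^{n'}(1-x)^{r-1}dx}=\frac{n'+1}{n'+r+1}.
\]
We can write $D_m=(1-\theta_m)\Delta+\theta_mD_m'$, with $D'_m\sim_\qq-K_Y$ effective.

In case (1), there is $\epsilon>0$ with $w(\Delta)\leq(1-\epsilon)A_Y(w)$ for all $w$, since $(Y,\Delta)$ is klt. There is also $C>0$ with $w(D')\leq CA_Y(w)$ for all $w$ and all effective $D'\sim_\qq-K_Y$, by the positivity of the alpha invariant~\cite{BJ20}. Neither constant depends on $r$. So $\beta_X(v)\geq(\epsilon-C\theta)A_Y(w)$, which is positive for large $r$.

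In case (2), we have $w(\Delta)\leq A_Y(w)/l$, since $(Y,l\Delta)$ is log canonical. Moreover, $w(D_m')$ tends to $S_Y(w)$. So
\[
\beta_X(v)\geq\Big(1-\frac1l-\frac{\theta}{\delta(Y)}\Big)A_Y(w),
\]
which is positive for large $l$. In both cases, $X$ is K\"ahler--Einstein by Theorem~\ref{thm:K}.

Finally, assume that $Y$ is of cluster type. Then $Y$ contains a big open subset $Y^\circ$ of a torus whose volume form $\Omega$ has no zeros on $Y$. The $L_i$ are principal on $Y^\circ$, so $X$ contains $Y^\circ\times\Gm^I$. The volume form of this torus is $\Omega\wedge\bigwedge d\log t_i$. It has no zeros on $W$, and hence none on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
For (1), the variety $U$ has a log Fano compactification $Y_0$ of cluster type, by~\cite[Theorem 1.1 and proof of Corollary 1.2]{EFMS25}. By~\cite{BCHM10}, we can form the small modification $Y=\Proj_{Y_0}\bigoplus_{m\geq0}\mathcal{O}(mK_{Y_0})$. It is an isomorphism wherever $K_{Y_0}$ is $\qq$-Cartier, and in particular over $U$ and over the smooth locus. So $Y$ is a log Fano compactification of $U$ of cluster type, and $K_Y$ is $\qq$-Cartier. We apply Proposition~\ref{prop:bundle}(1) and restrict the bundle to $U$.

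For (2), choose an anticanonical compactification $Y$ with $\delta(Y)>\frac{n+1}{n+r+1}$, and apply Proposition~\ref{prop:bundle}(2). The bundle is trivial over $U$, because $\Omega$ trivializes $K_U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
The inequality $r>(n+1)(\lambda-\lambda^{1-n})$ is equivalent to $(1+\lambda-\lambda^{1-n})^{-1}>\frac{n+1}{n+r+1}$. So the statement follows from Theorem~\ref{thm:dt}(1) and Theorem~\ref{thm:stab}(2).
\end{proof}

\end{document}
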